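# Haldane insulators and a cascade of gapped lobes for polar bosons in a one-dimensional quasi-periodic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the extended Bose-Hubbard chain in an Aubry-André potential at unit filling, with rigorous control of the thermodynamic limit at small hopping. We prove that the generalized incommensurate density wave is gapped in an explicit region, which reaches from non-polar gases to inter-site repulsions above $U/2$. We obtain its string and parity correlations, and we construct a gapped symmetric path from it to a clean Haldane insulator. For non-polar gases it is the first of an infinite family of gapped lobes. The $m$-th lobe has a gap of order $t^m$ and topological index $(-1)^m$, so only odd lobes can be connected to the Haldane phase.

---

Random potentials turn one-dimensional lattice bosons into a gapless Bose glass [1]. Bichromatic lattices also support gapped incommensurate density waves (ICDW) at fillings locked to the second lattice [2,3]. Roux et al. noticed a localized region at unit filling that might have a small gap, but could not resolve it numerically [3].

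Polar gases add inter-site repulsion, which stabilizes the Haldane insulator (HI) [4]. Deng et al. studied the combined problem by density-matrix renormalization on up to 233 sites [5,6]. They found a gapped "generalized ICDW" at unit filling, and saw no critical region between it and the HI.

Recently, Gonçalves et al. analyzed the fermionic Aubry-André-Hubbard chain by numerics, bosonization and perturbation theory [7]. They found charge-gapped phases with polarization $m/2$ at the resonances $U=2\Delta|\cos\pi m\alpha|$, some of which are removed by spin exchange. They proposed an identification with the Haldane phase and left it for later work. The rigorous results that we know for interacting Aubry-André chains concern weakly interacting fermions [8].

In this paper we prove that the bosonic generalized ICDW exists and belongs to the Haldane phase. We find that inter-site repulsion gives it a finite width even as the hopping vanishes. We also prove a bosonic counterpart of the cascade of Ref. [7], in which every resonance with at most two bosons per site opens a full many-body gap. The proofs are in the supplementary material.

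We consider a ring of $L$ sites, with no restriction on the occupations:

$$H=-t\sum_j(b_j^\dagger b_{j+1}+\mathrm{H.c.})+\frac U2\sum_jn_j(n_j-1)+V\sum_jn_jn_{j+1}+\sum_j\epsilon_jn_j .\tag1$$

Here $t,U>0$, $\epsilon_j=\Delta\cos2\pi\theta_j$ and $\theta_j=\phi+j\alpha_L$. The reduced fractions $\alpha_L=p/L$ tend to an irrational $\alpha$. The golden-mean potential of Ref. [5] corresponds to $\alpha=(3-\sqrt5)/2$.

Let $E(N)$ be the lowest energy of $N$ bosons. The charge gap is $E_c=E(L+1)+E(L-1)-2E(L)$, and $E_n$ is the gap at $N=L$. We call the chain *gapped* if both are bounded below, uniformly in $\phi$ and in large $L$. With $s_j=n_j-1$, we use the twist expectation [9] and the site-averaged string and parity correlators:

$$z=\langle\mathcal T\rangle,\qquad \mathcal T=e^{\frac{2\pi i}L\sum_jjs_j},$$

$$\mathcal O_S(r)=\frac1L\sum_i\big\langle s_i(-1)^{\sum_{i<l<i+r}s_l}s_{i+r}\big\rangle,\qquad \mathcal O_P(r)=\frac1L\sum_i\big\langle(-1)^{\sum_{i<l\le i+r}s_l}\big\rangle .$$

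All estimates hold for $L\ge L_0(t)$, with constants independent of $L$, $\phi$ and $r$. We write $\|x\|$ for the distance from $x$ to the nearest integer.

We start with polar gases. For $3/8<\alpha<1/2$ put

$$a=\Delta\cos\pi\alpha,\qquad \omega=\sin\pi\alpha\,(1-2\cos2\pi\alpha)-3\cos\pi\alpha .$$

Let $\mathcal P$ be the polygon in the $(V,\Delta)$ plane defined by

$$|V-U/2|<a<U/2,\qquad \Delta+a<2(U-V),\qquad \Delta-a<U-V,\qquad V<\omega\Delta .\tag2$$

**Theorem 1.**

(a) On any compact subset of $\mathcal P$, the chain is gapped for all sufficiently small $t$. The charge gap is bounded below independently of $t$, and $E_n=2t+O(t^2)$.

(b) Suppose also that $\cos\pi\alpha>1/3$, and let
$$\Gamma=\min\{V+2t,\ U+3t-2a,\ 2a-U+2V+3t\}.$$
There are $V_0,C>0$ such that, for $0\le V\le V_0$ and small $t$, the chain is gapped whenever $\Gamma\ge Ct^2$. Then $E_c=\Gamma+O(t^2+t\Gamma)$.

(c) In both cases $z=-1+O(\sqrt t)$, and for $0<r<L$
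$$\mathcal O_S(r)=1-4\alpha_L-\big(1-2\alpha_L-\|2r\alpha_L\|\big)_++O(\sqrt t),\qquad \mathcal O_P(r)=1-4\|r\alpha_L\|+O(\sqrt t).$$

For the golden mean, $\mathcal P$ is the quadrilateral with vertices $(V,\Delta)/U\approx(0,1.38)$, $(0.06,1.38)$, $(0.64,0.53)$ and $(0.39,0.32)$. Parts (a) and (b) together show that the whole segment $2a=U-V$, $0\le V\le0.62\,U$, is gapped at one fixed small $t$. The ICDW of non-polar gases thus extends to repulsions at which the clean strong-coupling chain is a density wave. As $t\to0$, $|\mathcal O_S|$ lies between $0.52$ and $0.77$ at all distances. The parity order reported in Ref. [5] is long-ranged in this regime, but it oscillates quasi-periodically and has no limit as $r\to\infty$.

We turn to higher resonances at $V=0$, for any irrational $\alpha$. Fix $m\ge1$ with $c_m=|\cos\pi m\alpha|>1/3$, and define

$$J_h=t^m\prod_{k=1}^{m-1}\chi(\epsilon^{(k)}),\qquad J_d=2t^m\prod_{k=1}^{m-1}\chi(-\epsilon^{(k)}),\qquad \epsilon^{(k)}=\frac U2\,\frac{\cos\pi(2k-m)\alpha}{\cos\pi m\alpha},$$

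$$\chi(\epsilon)=\frac{n+1}{Un+\epsilon-U/2}+\frac{n}{U/2-U(n-1)-\epsilon}>0 .$$

Here $n=0,1,2$ for $\epsilon>U/2$, $|\epsilon|<U/2$ and $\epsilon<-U/2$, respectively.

**Theorem 2.** For $t<t_0(m)$ there is $\Delta_m=U/(2c_m)+O(t^2)$ with the following property. Let
$$\Gamma=\min\{2J_h,\ 2J_d,\ J_h+J_d-2c_m|\Delta-\Delta_m|\}.$$
If $\Gamma\ge C_mt^{m+1}$, the chain is gapped, with
$$E_c=\Gamma+O(t^{m+1}),\qquad z=(-1)^m+O(\sqrt t).$$

For the golden mean, the lobes $m=1,2,3,5,6$ sit at $\Delta/U\approx1.380,\ 0.678,\ 0.558,\ 0.521,\ 0.822$. The tips of each parity are dense in $U/2<\Delta<3U/2$.

To compare phases we must specify the allowed deformations. Call a Hamiltonian *admissible* if:

- it is a sum of translates of a real, number-conserving, finite-range term that depends continuously on $\theta_j$;
- the reflection $j\to-j$ maps it to the same Hamiltonian with $\phi\to-\phi$;
- apart from nearest-neighbor hopping, its off-diagonal terms are bounded and move a bounded number of bosons.

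The clean HI is represented by the Affleck-Kennedy-Lieb-Tasaki (AKLT) state [10] in boson variables. This is the matrix product state with matrices $\mathbb 1$ for $s=0$ and $\sqrt2\,\sigma^\pm$ for $s=\pm1$.

**Theorem 3.**

(a) Every point in Theorem 1(a) is joined to a translation-invariant parent Hamiltonian of the AKLT state by a continuous admissible path. Along this path $E_n$ is bounded below, uniformly in $L$ and $\phi$.

(b) Consider any admissible path from the phase of Theorem 1, or an odd lobe, to an even lobe or the small-$t$ Mott insulator. At $\phi=0$ and for every large $L$, it contains a point with $E_n\le C/L$. Within model (1) one can take $C=4\pi^2\max t$.

In particular, the number of gap closings along the $\Delta$ axis at $V=0$ diverges as $t\to0$.

In summary, quasi-disorder produces a Haldane insulator at strong coupling, with or without polar interactions, together with a cascade of lobes of both topological classes. Their parity patterns are accessible to site-resolved imaging [11]. Our thresholds on $t$ are not explicit, so the value $U=5t$ of Ref. [5] is not covered. The path in Theorem 3(a) leaves the family (1), and we do not prove that the particular path followed numerically in Ref. [5] is gapped. We do not treat random potentials.

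---

# Supplementary material

We write $\alpha$ for $\alpha_L$. Positive constants $c,C$ are independent of $L$, $\phi$ and $t$. We impose $n_j\le L+1$, which does not affect the sectors $N\le L+1$. We study $K=H-\mu N$ with $\mu=U/2+2V+\nu$. Up to a constant, its value at $t=0$ is

$$K_0=\sum_j\Big[\frac U2s_j^2+Vs_js_{j+1}+(\epsilon_j-\nu)s_j\Big].$$

## I. Reference states and their classical stability

Take $m=1$ for Theorem 1, and put $x_m=\|m\alpha\|$. The reference configuration $\sigma$ has holes ($\sigma_j=-1$) for $\theta_j\in[-x_m/2,x_m/2)$ modulo 1. It has doublons ($\sigma_j=1$) on the same arc shifted by $1/2$, and $\sigma_j=0$ elsewhere.

Let $\mathrm{sq}$ be the 1-periodic function equal to $1/2$ on $[0,1/2)$ and to $-1/2$ on $[1/2,1)$. Then $\sigma_j=\pm[\mathrm{sq}(\theta_j+m\alpha/2)-\mathrm{sq}(\theta_j-m\alpha/2)]$, with a fixed sign. Hence

$$\sigma_j=h_j-h_{j-1},\qquad h_j=\pm\sum_{i=0}^{m-1}\mathrm{sq}\big(\theta_j+m\alpha/2-i\alpha\big)\in\mathbb Z+\frac m2 .\tag{S1}$$

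In particular, $\sigma$ has exactly $L$ bosons. Let $y_j$ be the signed distance from $\theta_j+m\alpha/2$ to $\frac12\mathbb Z$. The distance from $\theta_j$ to the arc endpoints is $\min(|y_j|,|y_{j-m}|)$.

In the rest of this section $m=1$ and $(V,\Delta)\in\mathcal P$. Put $d=V-U/2$. By (2) we can choose $\nu$ with

$$|\nu|<a+d,\qquad |\nu|<U/2-a,\qquad \nu<3U/2-2V-\Delta .\tag{S2}$$

Adding the first two gives $2|\nu|<V$.

The staggered phase $\theta_j+j/2$ moves by $\delta=1/2-\alpha<\alpha/3$ per site. So $\sigma$ consists of *domains* of alternating holes and doublons, of bounded length $k\ge3$. Successive domains are separated by a single zero, which lies between a hole and a doublon. An *exchange* swaps a zero with one of its neighbors.

For a configuration $s$, let $s'_j=\min(s_j,1)$ and $u=s'-\sigma$. A *cluster* is a maximal interval on which $u$ is nonzero and alternates in sign. Its cost $\mathcal E$ is the change of $K_0$ when only that cluster is applied to $\sigma$.

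**Lemma 1.** Clusters have bounded length, and
$$K_0(s)-K_0(\sigma)\ge c\sum_j(s_j-s'_j)^2+\sum_{\rm clusters}\mathcal E .$$
An exchange on the bond $(j,j+1)$ costs $|\epsilon_j-\epsilon_{j+1}|\ge c|y_j|$. Every other cluster costs at least $c$.

*Proof.* Since all $s_i\ge-1$, lowering $s_j\ge2$ by one gains at least $3U/2-2V-\Delta-\nu+U(s_j-2)$. This gives the first term. Adjacent clusters interact through $Vu_ju_{j+1}\ge0$, which gives the second.

Holes have $u\ge0$ and doublons have $u\le0$, so a cluster cannot pass through a zero. It therefore lies in a block $0,\dots,k+1$, made of one domain and its two adjacent zeros.

Write $s_j=\varsigma_j\tau_j$, where the signs $\varsigma_j$ alternate and $\sigma$ has $\tau=1$ on the domain. Then $\tau=0$ at sites $0$ and $k+1$, and $\tau=-1$ at the next sites outside. For a suitable choice of block, the cluster only lowers $\tau$. The energy reads

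$$\sum_j\Big[\frac V2(\tau_{j+1}-\tau_j)^2-d\tau_j^2-\tilde e_j\tau_j\Big],\qquad \tilde e_j=e_j+\varsigma_j\nu,\quad e_j=-\varsigma_j\epsilon_j .$$

We have $e_j\ge a$ on the domain and $|e_j|\le a$ on the zeros. Keeping the three largest $e_j$ gives

$$Y:=\sum_{j=1}^k(e_j-a)\ge\Delta\cos\pi\delta\,(1+2\cos2\pi\delta)-3a=\omega\Delta>V .$$

Put $B_j=e_j+e_{j+1}$. Then $B_0,B_k\ge0$, and the other $B_j$ in the block are at least $2a$. Their sum satisfies $S=\sum_{j=0}^kB_j\ge2Y+4a$.

Suppose first that the new configuration has at most one site $p$ with $\tau_p\ge0$. Using $d<a$ and (S2):

- With no such site, $\mathcal E=S-2V-2d>0$.
- If $\tau_p=0$, then $\mathcal E=S-V-d-\tilde e_p>Y-V+2(a-d)>0$, because $e_p\le Y+a$.
- If $\tau_p=1$, then $\mathcal E=S+U-2\tilde e_p\ge U-2a-2|\nu|>0$, because $S\ge2e_p-2a$.

Otherwise, let $p<q$ be the first and last sites with $\tau\ge0$. Let $n_1$ count the runs of $+1$, and $n_2$ the bonds on which $\tau$ jumps by 2. Then

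$$\mathcal E=V(n_1-1+n_2)+\sum_{j=0}^{p-1}B_j+\sum_{j=q}^{k}B_j-\!\!\sum_{\substack{j\in\{p,q\}\\ \tau_j=1}}\!\!(d+\tilde e_j)+\!\!\sum_{\substack{p<j<q\\ \tau_j=0}}\!\!(d+\tilde e_j)+\sum_R\Big(V+2\sum_{j\in R}\tilde e_j\Big).$$

Here $R$ ranges over the runs of $-1$ between $p$ and $q$. All terms in the last two sums are strictly positive by (S2).

If $n_1=0$, each domain site $j$ accounts for at least $e_j-a$. It does so through $B_{j-1}$ if $j\le p$, through $B_j$ if $j\ge q$, and through the last two sums otherwise. Thus $\mathcal E\ge Y-V>0$.

If $n_1\ge1$ and $\tau_p=1$, combine the negative term at $p$ with $B_{p-1}$ and the adjacent jump. This gives $U/2+\tilde e_{p-1}\ge U/2-a-|\nu|>0$, and likewise at $q$. The only remaining terms that can be small are $B_0$ and $B_k$. A cluster containing no other term is a single exchange, with cost $|\epsilon_j-\epsilon_{j+1}|=2\Delta\sin\pi\alpha\,|\sin2\pi y_j|$. ∎

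## II. Resonant cells and elimination of the hopping

Call $(j,j+m)$ a *resonant pair* if $|y_j|<\eta$. It is a hole pair if $\epsilon_j>0$, and a doublon pair otherwise. The sites $j-1,\dots,j+m+1$ form a *resonant cell*. Every other site is a cell by itself, whose only *low configuration* is $\sigma_j$. For resonant cells we distinguish two cases.

- **Case A** (Theorem 1(a)). The low configurations are $\sigma$ and the one with the pair exchanged.
- **Case B** (Theorems 1(b) and 2). There are four low configurations. Each site of a hole pair has occupation 0 or 1, and each site of a doublon pair has occupation 1 or 2. We require $V$, $|\nu|$ and $|\Delta-U/(2c_m)|$ to be at most $\eta^2$.

Let $P_x$ project on the low configurations of cell $x$. Put $Q_x=1-P_x$ and $\rho_x=Q_x\sum_{j\in x}(1+n_j^2)$. For an interval $X$ of cells, put $P_X=\prod_{x\in X}P_x$ and $\rho_X=\sum_{x\in X}\rho_x$. Write

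$$K_0=K_0(\sigma)+\sum_xa_x+G ,$$

where $a_x=P_xa_xP_x$ gives the energies of the low configurations relative to $\sigma$.

The end sites of a low cell have their reference occupations. Hence $G$ does not distinguish between the low configurations of a cell. It is a sum of diagonal one-cell and two-cell terms, each bounded by $C\rho_X$.

Fix a range $\ell$, large depending only on $m$. For small $\eta$ we claim that resonant cells are more than $2\ell$ cells apart, that $|a_x|\le\kappa:=C\eta$, and that

$$G\ge\sum_x\kappa_x\rho_x,\qquad \kappa_x\ge\kappa_0>0,\qquad \kappa_x\ge4\kappa\ \text{ within $\ell$ cells of a resonant cell}.\tag{S3}$$

Indeed, if $|y_j|<\eta$, then $|y_i|\ge\frac12\|2(i-j)\alpha\|-\eta$. Since the limiting $\alpha$ is irrational, this exceeds an $\eta$-independent constant for all $i\ne j$ within any fixed distance. This gives the separation.

In case A, (S3) now follows from Lemma 1, because the cost of a resonant exchange in a low cell is exactly $a_x$.

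In case B, first take $V=\nu=0$ and $\Delta=U/(2c_m)<3U/2$. The on-site energy is convex in $n_j$ and minimized by $\sigma_j$. Changing a non-resonant site costs at least $c(1+n_j^2)$ times its distance from the arc endpoints. Taking a resonant site outside its two low values costs at least $c(1+n_j^2)$. The allowed parameter changes alter $G$ by at most $C\eta^2\sum\rho_x$, which proves (S3).

We now fix $\eta$, and let constants depend on it. Call an operator on $X$ *of order $b$* if it is real symmetric, conserves $N$, changes occupations by bounded amounts, and has matrix elements at most $Cb(1+\rho_X)$. The local terms of $K_0$ have order 1, and the hopping terms have order $t$. The next lemma is a finite-depth form of local block diagonalization [12,13].

**Lemma 2.** For every $M$ there is a number-conserving circuit $\mathcal U$ of bounded depth, with local gates $1+O(t)$, such that
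$$\mathcal U^\dagger K\,\mathcal U=K_0+\sum_X(\hat Z_X+R_X).$$
The intervals $X$ have length at most $\ell(M)$. Each $\hat Z_X$ has order $t$ and commutes with $P_X$, and each $R_X$ has order $t^M$.

*Proof.* For $M=1$, take the $R_X$ to be the hopping terms. Suppose now that $R_X$ has order $t^k$, and enlarge $X$ by one cell on each side to get $X'$. For a low configuration $f$ and a non-low configuration $i$ of $X'$, set

$$\langle i|S_X|f\rangle=-\langle f|S_X|i\rangle=-\frac{\langle i|R_X|f\rangle}{K_0(i)-K_0(f)} .$$

When the numerator is nonzero, the two added cells are low and unchanged. The denominator then depends only on $X'$, and (S3) bounds it below by $\min(\kappa_0,2\kappa)$.

Number conservation bounds the occupations in $i$. So $S_X=O(t^k)$, and it acts only on states with boundedly many bosons in $X'$. Commuting a term of order $b$ with $S_X$ therefore gives a term of order $bt^k$.

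Conjugate by $\prod_Xe^{S_X}$, arranged in boundedly many layers of disjoint gates. The term $R_X+[K_0,S_X]$ commutes with $P_{X'}$, and we add it to $\hat Z_{X'}$. All other new terms have order $t^{k+1}$ and bounded range. ∎

Take $g=t^{m+1}$ and $M=2m+3$, so that $t^M=tg^2$. An interval $X$ contains at most one resonant cell $x$. On the range of $P_X$, the term $\hat Z_X$ acts as an operator $\zeta_X$ on the low space of $x$, or as a constant if there is no such cell. The difference $Z_X=\hat Z_X-\zeta_X$ annihilates the range of $P_X$.

Define the effective Hamiltonian $H_x=a_x+\sum_{X\ni x}\zeta_X$. The first step of Lemma 2 shows that

$$H_x=a_x+P_x(\text{hopping inside }x)P_x+O(t^2).\tag{S4}$$

Let $E_x$ and $\Omega_x$ be its lowest eigenvalue and eigenvector. For an ordinary cell, $\Omega_x$ is the reference state and $H_x=E_x=0$. Up to a constant, $\tilde K=\mathcal U^\dagger K\mathcal U$ is

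$$\tilde K=D+\sum_X(Z_X+R_X),\qquad D=G+\sum_x\big[(H_x-E_x)P_x-E_xQ_x\big].$$

Put $w_x=\frac12\kappa_0\rho_x+(H_x-E_x)P_x$. Since $|E_x|\le2\kappa$, (S3) gives $D\ge W:=\sum_xw_x$.

## III. Ground state and energy gap

In each cell, use the basis consisting of the non-low configurations and the eigenvectors of $H_x$. Then $D$ and all $w_x$ are diagonal. For a product basis vector $\mathbf e$, its support is the set of cells not in $\Omega_x$. Let $\Omega=\bigotimes_x\Omega_x$, and let $|\cdot|_1$ be the $\ell^1$ norm in this basis. With $w_X=\sum_{x\in X}w_x$, the local terms obey

$$|D_X\mathbf e|_1\le Cw_X(\mathbf e),\qquad |Z_X\mathbf e|_1\le Ctw_X(\mathbf e),\qquad |R_X\mathbf e|_1\le Ctg^2\big(1+w_X(\mathbf e)\big).\tag{S5}$$

**Lemma 3.** Suppose every $H_x$ has a gap of at least $g$. For small $t$, $\tilde K$ has a unique ground state $\tilde\psi$, with the same particle number as $\Omega$, and $\langle w_x\rangle_{\tilde\psi}\le Ctg^2$. In each number sector, all excitation energies are at least $(1-Ct)\min D(\mathbf e)$, where the minimum is over $\mathbf e\ne\Omega$ in that sector.

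*Proof.* We adapt the Kirkwood-Thomas method [14]. Let $\hat{\mathbf e}=\bigotimes_{x\in\operatorname{supp}\mathbf e}|\mathbf e_x\rangle\langle\Omega_x|$. These operators commute, and a product of two vanishes when their supports overlap. We look for $\tilde\psi\propto e^{\hat v}\Omega$, with $v=\sum_{\mathbf e\ne\Omega}v_{\mathbf e}\mathbf e$ and $\hat v=\sum v_{\mathbf e}\hat{\mathbf e}$. We use the norm

$$\|v\|_*=\max_x\sum_{\operatorname{supp}\mathbf e\ni x}D(\mathbf e)|v_{\mathbf e}| .$$

The eigenvalue equation is the fixed-point problem

$$v=\Phi(v):=-D^{-1}\big(1-|\Omega\rangle\langle\Omega|\big)\big(e^{-\hat v}\tilde Ke^{\hat v}\Omega-Dv\big).$$

Consider a term on $X$ whose column sums are at most $b(1+w_X)$, and its nested commutator with $\hat{\mathbf e}_1,\dots,\hat{\mathbf e}_k$. This vanishes unless all supports meet $X$ and $k\le2\ell$. Applied to $\Omega$, it has $\ell^1$ norm at most $2^kb\prod_i(1+w_X(\mathbf e_i))$. The resulting vectors are supported in $X\cup\bigcup_i\operatorname{supp}\mathbf e_i$.

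Each excited cell has $w_x\ge g$. Therefore, summing over supports that meet $X$ in the first bound, and over intervals that meet the support in the second,

$$\sum_{\mathbf e}|v_{\mathbf e}|\big(1+w_X(\mathbf e)\big)\le\frac{C\|v\|_*}g,\qquad \sum_X\big(1+w_X(\mathbf e)\big)\le\frac{CW(\mathbf e)}g .$$

The cell at which the norm is anchored lies either in $X$ or in one of the supports. So the terms with $k$ factors of $v$ contribute at most $Cb(C\|v\|_*/g)^k$ to $\|\Phi(v)\|_*$.

The linear terms are better behaved. The linear term from $D$ is subtracted exactly. Since $[Z_X,\hat{\mathbf e}]\Omega=Z_X\mathbf e$, the linear term from $Z$ is at most $Ct\|v\|_*$. Hence, for $\|v\|_*\le g$,

$$\|\Phi(v)\|_*\le C\big(tg^2+t\|v\|_*+\|v\|_*^2/g^2\big).$$

The same estimates bound the Lipschitz constant by $C(t+\|v\|_*/g^2)$. So $\Phi$ is a contraction on a ball $\|v\|_*\le C'tg^2$. Its fixed point lies in the number sector of $\Omega$.

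Let $E$ be the corresponding eigenvalue, and put $\hat K=e^{-\hat v}(\tilde K-E)e^{\hat v}$. Then $\hat K\Omega=0$ and $\hat K\mathbf e=[\hat K,\hat{\mathbf e}]\Omega$. The commutator bounds give

$$|\hat K\mathbf e-D\mathbf e|_1\le Ct\,D(\mathbf e).\tag{S6}$$

Apply Gershgorin's theorem to the columns $\mathbf e\neq\Omega$ of this block-triangular matrix, sector by sector. This proves the spectral statements.

Finally, let $\lambda$ be the left null vector of $\hat K$ with $\lambda(\Omega)=1$. By (S6), $|\lambda(\mathbf e)|\le Ct\max|\lambda|$ for $\mathbf e\ne\Omega$, so $\max|\lambda|=1$. Thus

$$\langle w_x\rangle_{\tilde\psi}=\lambda(e^{-\hat v}w_xe^{\hat v}\Omega)=\lambda(w_xv)\le\|v\|_* .\qquad∎$$

There is a matching upper bound. Let $e_x$ be an eigenvector of $H_x$ with excitation energy $\gamma$, and put $A=|e_x\rangle\langle\Omega_x|$. Then $[D,A]=\gamma A$, and $A$ commutes with every $\rho_X$. By (S5) and the Schur test, the remaining terms of $\langle A^\dagger[\tilde K,A]\rangle$ are $O(tg^2)$. Also $\|A\tilde\psi\|^2=1-O(tg)$, and $\langle A\rangle=O(\sqrt{tg})$. The trial state $A\tilde\psi$ therefore gives an excitation in its sector with energy at most $\gamma(1+Ctg)+Ctg^2$.

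## IV. Effective Hamiltonian of a resonant pair

Pairs of both types with $y=O(1/L)$ exist, since $p$ and $L$ are coprime.

**Theorem 1(a).** By (S4), $H_x$ is a two-level system with detuning $|\epsilon_j-\epsilon_{j+1}|$. Its tunneling amplitude is $t$ for a hole pair and $2t$ for a doublon pair. The smallest splitting is $2t+O(t^2)$. Every charged basis vector has a non-low cell, so it has $D\ge\kappa_0/2$. Section III gives the claim.

**Theorem 1(b).** A hole pair is flanked by doublons, and a doublon pair by holes. At $y=0$, (S4) gives the following costs, up to $O(t^2)$.

| Pair | Add a boson | Remove a boson |
|---|---|---|
| hole | $V+a-U/2-\nu+t$ | $U/2-a+\nu+t$ |
| doublon | $U/2-a-\nu+2t$ | $V+a-U/2+\nu+2t$ |

At $y\ne0$ the mean potential of the pair changes by $O(y^2)$. The tunneling amplitude $J$ is replaced by $(J^2+\Delta^2\sin^2\pi\alpha\,\sin^22\pi y)^{1/2}$, which exceeds $J$ by at least $cy^2/(\eta+t)$. For small $\eta$ and $t$, all costs are thus smallest at $y=0$.

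The smallest addition cost and the smallest removal cost sum to $\Gamma$. Choose $\nu$ to make them equal, and take $V_0\ll\min(\eta^2,\kappa_0)$. If $\Gamma\ge Ct^2$, every $H_x$ has a gap of at least $g$, and $\Omega$ has $L$ bosons. Section III gives the claim.

**Theorem 2.** The operator $H_x$ depends only on a bounded neighborhood of $x$. Enclose this neighborhood in an open chain of fixed length, symmetric about the pair and containing no other resonant cell. Apply Lemma 2 to that chain. It shows that the spectrum of $H_x$ agrees, up to a constant and $O(t^M)$, with the four low levels of this finite chain.

Those levels are the eigenvalues of the standard Schrieffer-Wolff Hamiltonian. This operator is analytic in the parameters, respects symmetries, and is additive for decoupled subsystems [13]. Let $p_0,p_m\in\{0,1\}$ count the optional bosons on the pair. By reflection symmetry it has the form

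$$\text{const}+\xi(y)p_0+\xi(-y)p_m+I\,p_0p_m-J(y)\big(|10\rangle\langle01|+\mathrm{H.c.}\big),$$

with $J$ even in $y$.

Give each bond its own hopping $t_b$. The sign change $t_b\to-t_b$ is a gauge transformation. So $\xi$ and $I$ are even in every $t_b$, while $J$ is odd in each of the $m$ bonds inside the pair. By additivity, $I$ vanishes when any of these $m$ bonds is cut. Consequently $I=O(t^{2m})$ and $J=O(t^m)$. The interaction thus cannot compete with the tunneling.

At order $t^m$, each inner bond is used once, and no intermediate state is low. Evaluate this order at $y=0$ and $\Delta=U/(2c_m)$, writing each energy denominator as an imaginary-time integral. The sum over orderings becomes an integral over the $m-1$ time differences between hops on adjacent bonds. During the $k$-th difference, site $k$ carries an extra boson or an extra hole, according to the sign of the difference. The integral factorizes into the factors $\chi(\pm\epsilon^{(k)})$. The two end sites contribute 1 for a hole pair and 2 for a doublon pair. Hence $J(0)=J_{h,d}+O(t^{m+1})$ throughout the lobe.

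The levels with one optional boson are

$$\lambda_\pm=\frac{\xi(y)+\xi(-y)}2\pm\sqrt{\frac{(\xi(y)-\xi(-y))^2}4+J(y)^2}.$$

Since $\sin\pi m\alpha\ne0$, we have $|\xi'(0)|\ge c$. As in the previous case, the growth of the square root dominates the $O(y^2)$ changes. So $\lambda_-\le\xi(0)-J(0)$ and $\lambda_+\ge\xi(0)+J(0)$.

Adding a boson costs $\lambda_++I$, and removing one costs $-\lambda_-$. The minimal costs are therefore $J_{h,d}\pm\xi_{h,d}+O(t^{m+1})$, where

$$\xi_h=c_m\Delta-U/2-\nu+O(t^2),\qquad \xi_d=U/2-c_m\Delta-\nu+O(t^2).$$

The $O(t^2)$ corrections are analytic in $\Delta$ and independent of $\nu$. Define $\Delta_m$ by $\xi_h=\xi_d$, so that $\xi_h-\xi_d=2c_m(\Delta-\Delta_m)(1+O(t^2))$. The smallest addition and removal costs then sum to $\Gamma+O(t^{m+1})$. Choose $\nu$ to make them equal, and apply Section III.

## V. Twist, string and parity order

For an interval $I$ of sites, put $N_I=\sum_{j\in I}(s_j-\sigma_j)$. Suppose first that $I$ is a union of cells. The gap of $\tilde K$ is at least $g/2$, so

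$$\operatorname{Var}_{\tilde\psi}N_I\le g^{-1}\big\langle[N_I,[\tilde K,N_I]]\big\rangle\le Ctg\le Ct^2 .$$

Only the terms $Z_X$ and $R_X$ crossing the ends of $I$ contribute here. They are bounded by (S5), the Schur test and Lemma 3.

Since $N_I$ is integer-valued, its mean lies within $Ct$ of an integer. By Lemma 3, adding one cell changes the mean by at most $Ct$. By induction that integer is zero, and $\|N_I\tilde\psi\|\le Ct$.

If an end of $I$ lies inside a resonant cell, we add at most $C\min(1,t/|y|)$ to this bound. Indeed, by (S4), this controls the distance from $\Omega_x$ to the reference configuration. The square of this correction has average $O(t)$ over the ring.

Only gates crossing the ends of $I$ fail to commute with $N_I$, so $\|\mathcal U^\dagger N_I\mathcal U-N_I\|\le Ct$. The same bounds therefore hold in the true ground state $\psi=\mathcal U\tilde\psi$.

Place the origin between two cells, which does not change $\mathcal T$ at $N=L$. We have $\sum_jj(s_j-\sigma_j)=\sum_kN_{[k,L]}$. It follows that $z$, $\mathcal O_S$ and $\mathcal O_P$ differ from their values in $\sigma$ by $O(\sqrt t)$.

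Summation by parts in (S1) gives the twist of $\sigma$:

$$\exp\Big[2\pi i\Big(h_L-\frac1L\sum_jh_j\Big)\Big]=(-1)^m+O(1/L).$$

For $m=1$ the heights are $h_j=\pm\frac12$. The parity string equals $4h_ih_{i+r}$, whose average is the square-wave autocorrelation $1-4\|r\alpha\|$. Holes and doublons alternate, so the string observable equals $-\sigma_i^2\sigma_{i+r}^2$. The zeros of $\sigma$ occupy two opposite arcs of length $\delta$. Hence the average of $\sigma_i^2\sigma_{i+r}^2$ is $1-4\delta+(2\delta-\|2r\alpha\|)_+$. Both averages hold up to $O(1/L)$.

This completes Theorems 1 and 2. The same argument with $\sigma=0$ and no resonant cells gives $z=1+O(\sqrt t)$ for the Mott insulator at $V=0$, $\Delta<U/2$.

## VI. Connection with the clean Haldane insulator

**Theorem 3(a).** We build the path in three steps.

*Step 1: decoupling the pairs.* Choose a continuous even function $F(y)\in[0,1]$, equal to 1 for $|y|\le\eta/2$ and to 0 for $|y|\ge\eta$. Interpolate linearly from the hopping on each bond $(j,j+1)$ to $F(y_j)$ times its compression to occupations $n\le2$. Sections II and III apply unchanged, since each two-level splitting stays above $t$.

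At the endpoint the hopping commutes with every $P_x$. No gates are needed, $R_X=0$, and the ground state is exactly $\Omega$. An exchange flips a single height, so

$$\Omega=\sum_{h_j=\pm1/2}\ \prod_jf_j(h_j)\,\big|\{s_j=h_j-h_{j-1}\}\big\rangle,\qquad f_j=(\cos\vartheta_j,\sin\vartheta_j).\tag{S7}$$

Here $\vartheta_j\in[0,\pi/2]$ depends continuously on $\theta_j$.

*Step 2: removing the modulation.* Replace $\vartheta_j$ by $(1-\lambda)\vartheta_j+\lambda\pi/4$, with $0\le\lambda\le1$, and call the resulting state $\Omega_\lambda$. We construct parent Hamiltonians whose gap is uniform in $\lambda$, including $\lambda=0$. The height picture is that of Kennedy and Tasaki [15].

For an interval $I$ of sites, let $M_I$ map heights on the bonds touching $I$ to occupations. It is one-to-one on configurations, except that the two constant height configurations have the same image. Let $F_I$ project each interior bond on $f_j$. Let $\Pi_I$ project on the range of $M_IF_I$, and put $\Lambda_I=M_IF_IM_I^\dagger$.

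Every interval of some fixed length contains bonds with $\vartheta_j=0$ and bonds with $\vartheta_j=\pi/2$. So, for all $\lambda$, constant heights on $R$ consecutive sites have amplitude at most $\varepsilon=Ce^{-cR}$. In particular, $\|\Lambda_I-\Pi_I\|\le C\varepsilon$ for $|I|\ge R$, and $\Pi_I$ is continuous in $\lambda$ and $\phi$.

Let $A,B,B'$ be consecutive intervals with $|B|\ge R$, and let $I$ be their union. Let $\mathsf E$ project on $s\not\equiv0$ in $B$, and let $\mathsf E'$ project on heights that are not constant around $B$. One nonzero $s_j$ in $B$ determines all heights in both $AB$ and $BB'$, consistently. Comparing matrix elements gives

$$\Lambda_{AB}\,\mathsf E\,\Lambda_{BB'}=M_I\,F_{AB}\,\mathsf E'\,F_{BB'}\,M_I^\dagger .$$

Dropping $\mathsf E$ and $\mathsf E'$ costs $O(\varepsilon)$, and $F_{AB}F_{BB'}=F_I$. Therefore

$$\|\Pi_{AB}\Pi_{BB'}-\Pi_I\|\le C\varepsilon .\tag{S8}$$

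For large $R$, this also shows that the range of $\Pi_I$ is exactly the intersection of the other two ranges.

Divide the ring into blocks $B_i$ of lengths between $R$ and $2R$, and put $H'=\sum_i(1-\Pi_{B_iB_{i+1}})$. Any two orthogonal projections $\Pi,\Pi'$ satisfy [16]

$$\{1-\Pi,1-\Pi'\}\ge-\|\Pi\Pi'-\Pi\wedge\Pi'\|\,(2-\Pi-\Pi').$$

With (S8), this gives $H'^2\ge(1-C\varepsilon)H'\ge H'/2$.

It remains to identify the zero modes with $N=L$. Cut the ring at a bond $j$ between two blocks. By repeated use of the intersection property, a zero mode has the form of $\Omega_\lambda$ with $f_j$ replaced by an arbitrary vector. The same holds for a second such bond $j'$. The state with $f_j^\perp$ at $j$ is orthogonal, up to $O(\varepsilon)$, to the two-dimensional space obtained from $j'$. So the two spaces differ, and $\Omega_\lambda$ is the only zero mode.

The Hamiltonian $H_\lambda=\sum_{|I|=4R}(1-\Pi_I)$ annihilates $\Omega_\lambda$ and satisfies $H_\lambda\ge H'$. Thus $E_n\ge1/2$. It is admissible, because reflection sends $h\to-h$ and $\vartheta\to\pi/2-\vartheta$, which commutes with the interpolation. The operator $H_{\lambda=0}$ has the same gapped ground state as the endpoint of Step 1. Linear interpolation between these two is therefore gapped.

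*Step 3: reaching the AKLT state.* The state $\Omega_1$ is the translation-invariant matrix product state with matrices $\mathbb 1$ and $w\sigma^\pm$, at $w=1$. Increase $w$ to $\sqrt2$. This is a compact family of injective matrix product states. For such a family, parent Hamiltonians of sufficiently large fixed range have unique ground states on rings and a uniform gap [16,17]. Taking that range to be $4R$ completes the path. ∎

**Theorem 3(b).** We use the Lieb-Schultz-Mattis argument in the form developed by Tasaki [18]. Suppose $E_n>0$ along the path, since otherwise there is nothing to prove. The ground state $\psi$ is then continuous, and at $\phi=0$ it is an eigenvector of the reflection. Reflection maps $\mathcal T$ to $\mathcal T^\dagger$ at $N=L$, so $z$ is real.

By Section V, $z$ has opposite signs at the two ends of the path, so it vanishes somewhere. At that point both $\mathcal T\psi$ and $\mathcal T^\dagger\psi$ are orthogonal to $\psi$. In the mean of their energies the first-order terms cancel, and each local term contributes $O(L^{-2})$. Hence $E_n\le C/L$. For model (1), the mean excess energy is

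$$t\Big(1-\cos\frac{2\pi}L\Big)\sum_j\langle b_j^\dagger b_{j+1}+\mathrm{H.c.}\rangle\le\frac{4\pi^2t}L .\qquad∎$$
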